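\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}

\title{Cremona groups and maps tangent to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Cremona group is normally generated by the maps tangent to the identity at a point. We deduce that it is connected and, by a single degeneration, that it is topologically simple in every dimension.
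\end{abstract}

\maketitle

\section{Questions and results}
Fix an algebraically closed field $k$, of any characteristic, and an integer $n\ge 1$. The Cremona group $\Cr_n(k)=\Bir(\p^n_k)$ carries a Zariski topology, recalled in Section~\ref{Sec:Top}.

Mumford \cite{Mum} asked whether $\Cr_2(k)$ is topologically simple, and Serre \cite{Serre} whether $\Cr_n(k)$ is connected. Blanc \cite[Th\'eor\`emes 4.2 and 5.1]{Blanc} answered both questions positively. His proofs go through the de Jonqui\`eres group, and use the Noether--Castelnuovo theorem for simplicity and induction on $n$ for connectedness. We give a short proof of both results, for every $n$ (Theorems~\ref{Thm:Simple} and~\ref{Thm:Connected}).

The closest earlier work, and the simplest earlier proof that we know, is that of Blanc and Zimmermann \cite{BZ}, to whom the statements in this generality are due. They treat a closed normal subgroup $N\ne\{\id\}$ in three stages \cite[\S3.2]{BZ}. First they construct in $N$ a commutator having a fixed point with non-trivial derivative, and degenerate it to a linear map. Next they use the simplicity of $\PSL_{n+1}(k)$ to obtain $\PGL_{n+1}(k)\subset N$. Finally a second degeneration, which uses the homotheties now known to lie in $N$, gives $N=\Cr_n(k)$.

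Our observation is that one need not look for linear maps in $N$. In suitable coordinates, any non-trivial element sends the point $(\infty,\dots,\infty)$ of $(\p^1_k)^n$ to the origin. Its own conjugates then contract like homotheties, by identity~\eqref{Eq:Key} below, and can be used in their place. One degeneration thus shows that $N$ contains every map tangent to the identity at the origin, and these maps normally generate $\Cr_n(k)$. The first degeneration of \cite{BZ}, the construction of the fixed point and the simplicity of $\PSL_{n+1}(k)$ all disappear. The only fact about linear groups that remains is Gaussian elimination. Connectedness follows at once from the same generating set.

Several ingredients are borrowed. Lemma~\ref{Lem:Rescale} is a classical rescaling, used in \cite[\S3.1]{BZ} and, along a hypersurface, in \cite[\S3.2]{Blanc}. Normalising a map by linear ones, and the normal subgroup of elements joined to the identity, occur in both papers. Recovering an element as a limit of commutators with elements that contract it is the idea of the third stage of \cite{BZ}. It is also familiar from Mautner's lemma and from contraction groups (see for instance \cite{CRW}). What we have not found elsewhere is the use of~\eqref{Eq:Key}, and the reduction of both theorems to Lemma~\ref{Lem:Generate}.

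Section~\ref{Sec:Prelim} proves the two lemmas, from which we derive simplicity in Section~\ref{Sec:Simple} and connectedness in Section~\ref{Sec:Connected}.

\section{The Zariski topology of $\Cr_n(k)$}\label{Sec:Top}
We identify $\Cr_n(k)$ with $\Bir(\A^n_k)$ through the chart $x_0=1$, with coordinates $x=(x_1,\dots,x_n)$. The following notions come from \cite{Dem} and \cite[\S1.6]{Serre}.

\begin{defi}
Let $A$ be a $k$-variety. A map $\theta\colon A\to\Cr_n(k)$ is a \emph{morphism} if $(a,x)\mapsto(a,\theta(a)(x))$ defines an isomorphism between two open subsets of $A\times\A^n_k$ that meet every fibre $\{a\}\times\A^n_k$. A subset of $\Cr_n(k)$ is \emph{closed} if its preimage under every morphism is closed.
\end{defi}

Constant maps are morphisms, and a morphism may be precomposed with any morphism of varieties. Pointwise inverses of morphisms are morphisms. So are pointwise products, because two non-empty open subsets of a fibre always meet. Since $\A^1_k\setminus\{0\}$ is dense in $\A^1_k$, every closed set $R$ and every morphism $\theta\colon\A^1_k\to\Cr_n(k)$ satisfy
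\begin{equation}\label{Eq:Limit}
\theta(t)\in R\ \text{ for all }t\ne0\quad\Longrightarrow\quad\theta(0)\in R.
\end{equation}

\section{Technical preliminaries}\label{Sec:Prelim}
\subsection{Rescaling at a fixed point}
An element of $\Cr_n(k)$ is a \emph{local isomorphism} at $p\in\A^n_k$ if it maps an open neighbourhood of $p$ isomorphically onto an open subset of $\A^n_k$. Let $L$ be the group of elements that are local isomorphisms at the origin and fix it. For $t\ne0$ let $s_t$ be the homothety $x\mapsto tx$. For $f\in L$ put
\[f_t=s_t^{-1}fs_t\quad(t\ne0),\qquad f_0=Df(0)\in\GL_n(k),\]
where $Df(0)$ is the derivative of $f$ at the origin.

\begin{lemm}\label{Lem:Rescale}
For every $f\in L$, the map $t\mapsto f_t$ is a morphism $\A^1_k\to\Cr_n(k)$.
\end{lemm}
\begin{proof}
Let $f$ restrict to an isomorphism $U\to V$ of neighbourhoods of $0$. The open sets $U'=\{(t,x)\mid tx\in U\}$ and $V'=\{(t,x)\mid tx\in V\}$ contain $\A^1_k\times\{0\}$, so they meet every fibre. The coordinates of $f(tx)$ are regular on $U'$ and vanish for $t=0$, hence are divisible by $t$. Thus $(t,x)\mapsto(t,f(tx)/t)$ is a morphism $U'\to V'$. It induces $f_t$ on the fibre over $t$; for $t=0$ this is the chain rule. In the same way $f^{-1}$ gives a morphism $V'\to U'$. The two are mutually inverse where $t\ne0$, and therefore everywhere.
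\end{proof}

\subsection{Maps tangent to the identity}
Let $T=\{g\in L\mid g_0=\id\}$ be the group of maps \emph{tangent to the identity} at the origin.

\begin{lemm}\label{Lem:Generate}
A normal subgroup $M\subset\Cr_n(k)$ that contains $T$ is equal to $\Cr_n(k)$.
\end{lemm}
\begin{proof}
The group $T$ contains $x\mapsto x/(1+x_1)$. This is the projective transformation $(x_0+x_1:x_1:\dots:x_n)$, given by an elementary matrix. The elementary matrices $I+\lambda E_{ij}$ (with $i\ne j$, $\lambda\ne0$) are all conjugate, by permuting and rescaling the basis, and they generate $\SL_{n+1}(k)$ by Gaussian elimination. So $M$ contains $\PSL_{n+1}(k)=\PGL_{n+1}(k)$, and in particular the affine group.

Now let $g\in\Cr_n(k)$, and choose a point $p$ at which $g$ is a local isomorphism. The map
\begin{equation}\label{Eq:Normalise}
x\mapsto Dg(p)^{-1}\bigl(g(p+x)-g(p)\bigr)
\end{equation}
lies in $T$ and has the form $agb$ with $a,b$ affine. Hence $g\in M$.
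\end{proof}

\section{Simplicity of $\Bir(\p^n_k)$}\label{Sec:Simple}
Let $\sigma(x)=(1/x_1,\dots,1/x_n)$ be the standard involution. It satisfies $\sigma s_t^{-1}=s_t\sigma$.

\begin{prop}\label{Prop:Main}
Every closed normal subgroup $N\ne\{\id\}$ of $\Cr_n(k)$ contains $T$.
\end{prop}
\begin{proof}
Take $h\in N\setminus\{\id\}$, and a point $p$ at which $h$ is a local isomorphism and $h(p)\ne p$. After conjugating $h$ by an affine map, we have $p=(1,\dots,1)$ and $h(p)=0$. We move $p$ to infinity with the involution $c\in L$ that acts on each coordinate by $x_i\mapsto x_i/(x_i-1)$. The map $c\sigma$ acts by $x_i\mapsto1/(1-x_i)$, so it is a local isomorphism at $0$ and sends $0$ to $p$. Therefore
\[f:=c\,h\,(c\sigma)\in L\qquad\text{and}\qquad f\sigma=chc^{-1}\in N.\]
For every $t\ne0$, the group $N$ then contains
\begin{equation}\label{Eq:Key}
u(t):=s_t\,(f\sigma)\,s_t^{-1}=s_t\,f\,s_t\,\sigma=s_{t^2}\,f_t\,\sigma.
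\end{equation}

Let $g\in T$. As $N$ is normal, it contains, for every $t\ne 0$, the commutator
\[g\,u(t)^{-1}g^{-1}u(t)=g\,(f_t\sigma)^{-1}\,(g_{t^2})^{-1}\,(f_t\sigma).\]
By Lemma~\ref{Lem:Rescale}, the right-hand side is a morphism defined on all of $\A^1_k$. Its value at $t=0$ is $g$, because $g_0=\id$. So $g\in N$ by~\eqref{Eq:Limit}.
\end{proof}

\begin{theo}\label{Thm:Simple}
For every $n\ge1$, the only closed normal subgroups of $\Cr_n(k)$ are $\{\id\}$ and $\Cr_n(k)$.
\end{theo}
\begin{proof}
Combine Proposition~\ref{Prop:Main} with Lemma~\ref{Lem:Generate}.
\end{proof}

\begin{rema}
Closedness was used exactly once, in the last line of the proof of Proposition~\ref{Prop:Main}. It cannot be dispensed with, since the abstract group $\Cr_2(k)$ is not simple \cite{CL}.
\end{rema}

\section{Connectedness of $\Bir(\p^n_k)$}\label{Sec:Connected}
In \cite{Blanc}, two elements are joined by an open subset of the affine line. The two lemmas give the whole line, as in \cite{BZ}.

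\begin{theo}\label{Thm:Connected}
For every $n\ge1$ and all $f,g\in\Cr_n(k)$, there is a morphism $\A^1_k\to\Cr_n(k)$ sending $0$ to $f$ and $1$ to $g$. Consequently $\Cr_n(k)$ is connected.
\end{theo}
\begin{proof}
The morphisms $\theta\colon\A^1_k\to\Cr_n(k)$ with $\theta(0)=\id$ form a group under pointwise multiplication, stable under conjugation by $\Cr_n(k)$. Their values at $1$ therefore form a normal subgroup. It contains $T$ by Lemma~\ref{Lem:Rescale}, so it is $\Cr_n(k)$ by Lemma~\ref{Lem:Generate}. Choose such a $\theta$ with $\theta(1)=f^{-1}g$. Then $t\mapsto f\,\theta(t)$ is the required morphism. The last assertion follows because $\A^1_k$ is connected and morphisms are continuous.
\end{proof}

\begin{rema}
For $n\ge2$ the same proof gives both theorems over any infinite field $k$, as in \cite{BZ}, with morphisms defined over $k$ and evaluated on $k$-points. Since $k$ is infinite, \eqref{Eq:Limit} holds and the points $p$ can be chosen $k$-rational. Only the equality $\PSL_{n+1}(k)=\PGL_{n+1}(k)$ in Lemma~\ref{Lem:Generate} needs a substitute. The group $M$ still contains $\SL_n(k)$ and the translations, so \eqref{Eq:Normalise} shows that $g\in M$ if and only if $Dg(p)\in M$. For $\lambda\in k^*$, take
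\[g=(x_1(1+x_2),x_2,\dots,x_n)\in T,\qquad p=(0,\lambda-1,0,\dots,0).\]
This gives $\mathrm{diag}(\lambda,1,\dots,1)\in M$. Hence $\GL_n(k)\subset M$, and $M=\Cr_n(k)$.

If $k$ is a local field, every morphism induces a map $A(k)\to\Cr_n(k)$ that is continuous for the Euclidean topologies \cite[\S2.4]{BZ}. So \eqref{Eq:Limit} holds for the Euclidean topology too, and with it Theorem~\ref{Thm:Simple} for $n\ge2$.
\end{rema}

\end{document}
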